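\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\ws}{\w{\cdot}s}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mI}{\mathcal I}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mr}{\mathfrak r}
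\newcommand{\muk}{\mathfrak u}
\newcommand{\merg}{\mathfrak M_{\mathrm{erg}}}
\newcommand{\minv}{\mathfrak M_{\mathrm{inv}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Bifurcation diagrams for d-concave in measure flows]
{Classification and realization of bifurcation diagrams for d-concave in measure skewproduct flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the bifurcation diagram of a coercive and d-concave in measure family
$x'=\mh(\wt,x)+\lb\,\mg(\wt)$ over a compact flow. We do not assume that three hyperbolic
copies of the base exist for some $\lb$, and we need neither second derivatives nor strict
concavity. The set $\mB$ of parameters for which the global attractor is not a hyperbolic copy
of the base is a union of contributions of the ergodic measures. Each contribution is the
interval between two saddle-node points, a single point, or empty. Conversely, over every
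minimal flow with uncountably many ergodic measures, every compact subset of $\R$ is the set
$\mB$ of an equation $x'=x-x^3+p(\wt)+\lb$. Over an aperiodic minimal flow with $n$ ergodic
measures, the sets which occur without a double saddle-node are exactly those with at most $n$
points.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the bifurcation problem
\begin{equation}\label{eq:fam}
 x'=\mh(\wt,x)+\lb\,\mg(\wt)\,,\qquad \w\in\W\,,
\end{equation}
where $(t,\w)\mapsto\wt$ is a continuous flow on a compact metric space $\W$, the map $\mg$ is
positive, and $\mh$ is coercive and {\em d-concave in measure}. The last property means that
$x\mapsto\mh_x(\w,x)$ is concave for almost every $\w$ with respect to each ergodic measure.
Two sets of parameters organize the diagram. The first one, $\mI$, consists of the values of
$\lb$ with three ordered hyperbolic copies of the base. The second one, $\mB\supseteq\mI$,
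consists of the values for which the global attractor is not a hyperbolic copy of the base.
For an autonomous cubic, $\mB$ is empty, a point, or the closure of the interval $\mI$.

Due\~nas, N\'u\~nez and Obaya studied this problem over a minimal base in \cite{dno1}. In
\cite[Theorem 4.4]{dno5} they describe the diagram over an arbitrary compact base under three
additional hypotheses: $\mh$ is $C^2$ in $x$, its d-concavity is strict on sets of positive
measure, and $\mI$ is nonempty. The outcome is a generalized double saddle-node diagram, in
which $\mI$ and $\mB$ are intervals. Their recent work \cite{dno6} drops the third hypothesis,
for a transitive base and $\mg=1$. It distinguishes three cases, {\bf p1}, {\bf p2} and
{\bf p3}, according to whether the half-lines of parameters covered by the hyperbolic branches
coming from $\lb=\pm\infty$ overlap, touch, or leave a gap. The first two cases are described
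exhaustively there. For {\bf p3} the authors give some properties and examples, and point out
that the number of possibilities prevents an exhaustive description.

Our first result, Theorem \ref{th:main}, removes all three hypotheses over any compact base.
It shows that $\mB$ is the union of sets $\mB_m$ indexed by the ergodic measures $m$. Either
there is a double saddle-node diagram over the support of $m$, and $\mB_m$ is the interval
between its two bifurcation points, or $\mB_m$ has at most one point. When $\mI$ is nonempty,
all the conclusions of \cite[Theorem 4.4]{dno5} follow, for maps which are only $C^1$ in $x$ and
with no strictness. Over a minimal base with empty $\mI$, the set $\mB$ is compact and is a
continuous image of a set of ergodic measures (Theorem \ref{th:min}). For each single equation
of the family, the parameters with more than one bounded solution always form an interval,
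perhaps degenerate or empty (Theorem \ref{th:proc}).

Our second result, Theorem \ref{th:real}, is a converse, valid over every aperiodic minimal flow
and already for the forced double well $x'=x-x^3+p(\wt)+\lb$. The two results together give the
following statement (Corollary \ref{co:class}). {\em If the set of ergodic measures of an
aperiodic minimal flow is finite or uncountable, then the sets $\mB$ of the diagrams without a
double saddle-node are exactly the compact subsets of $\R$ whose cardinality does not exceed
that of the set of ergodic measures.} This settles case {\bf p3} for these flows. In particular,
Cantor sets occur, and so do intervals on which there is no hyperbolic solution. In the examples,
the attractor has a positive Lyapunov exponent at every point of $\mB$.

For a countably infinite set of ergodic measures the cardinality criterion is false. We give the
exact criterion when that set is closed. When it is not closed, we obtain a necessary condition
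and a sufficient one, but not a characterization.

Several ideas come from earlier work. Lemma \ref{le:ineq}(ii) is a finite-time version of the
inequality for sums of Lyapunov exponents in \cite[Proposition 5.9]{dno1} and
\cite[Proposition 4.3]{dno5}. Lemma \ref{le:ineq}(iii) is a variant of the arguments with
cross-ratios and divided differences in \cite{jager} and \cite{dno1}; here the difference between
the parameters takes the place of strict concavity. Invariant sets between semiequilibria in
reverse order, and conditions leading to a double saddle-node in the strict case, are considered
in \cite[Sections 2.2 and 3.1]{dno6}. Obtaining nonuniform hyperbolicity as a limit of uniform
behavior goes back to Million\v{s}\v{c}ikov \cite{mill}, and perturbations along Rokhlin towers
are familiar from the work of Bochi \cite{bochi}.

The paper is organized as follows. Section \ref{sec:2} fixes the hypotheses and introduces the
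upper Lyapunov exponent over a base measure. Section \ref{sec:3} describes the diagram, first for
the skewproduct flow and then for a single process. Section \ref{sec:4} constructs the examples
and combines them with that description.

\section{Basic concepts and preliminary results}\label{sec:2}
Section \ref{sub:21} collects the known facts that we use, and Section \ref{sub:22} expresses
$\mB$ in terms of Lyapunov exponents.

\subsection{The parametric family of skewproduct flows}\label{sub:21}
We denote by $\minv$ and $\merg$ the sets of invariant and ergodic Borel probability measures on
$\W$, with the weak$^*$ topology. The orbit closure of $\w$ is $\W_\w$, and its $\alpha$-limit set
is $\mathbb A_\w$. Throughout the paper, $\mg\colon\W\to\R$ is continuous with
$g_0:=\min\mg>0$, and $\mh\colon\W\times\R\to\R$ satisfies
\begin{enumerate}[leftmargin=25pt,label={\bf h\arabic*}]
\item $\mh$ and $\mh_x$ are continuous,
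\item $\lim_{x\to\pm\infty}(\pm\mh(\w,x))=-\infty$ uniformly on $\W$,
\item $x\mapsto\mh_x(\w,x)$ is concave for $m$-a.e.~$\w$, for every $m\in\merg$.
\end{enumerate}
The solutions of \eqref{eq:fam} define the local flow
$\tau_\lb(t,\w,x)=(\wt,v_\lb(t,\w,x))$, and
\begin{equation}\label{eq:der}
 \partial_x v_\lb(t,\w,x)=\exp\int_0^t\mh_x(\tau_\lb(s,\w,x))\,ds\,.
\end{equation}
We write $\mh[\w;x,y]:=(\mh(\w,y)-\mh(\w,x))/(y-x)$, with the value $\mh_x(\w,x)$ if $y=x$.

An {\em equilibrium} is a map $\mb\colon\W\to\R$ with invariant graph. A continuous equilibrium,
or its graph, is a {\em copy of the base}. It is {\em hyperbolic attractive} (resp.~{\em hyperbolic
repulsive}) if there are $C,\beta>0$ such that $\int_0^t\mh_x(\ws,\mb(\ws))\,ds\le C-\beta t$
(resp.~$\ge\beta t-C$) for all $\w\in\W$ and $t\ge0$. By linearization, this is equivalent to the
uniform exponential stability used in \cite{dno5}. We speak for short of attractive and
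repulsive copies.

The next two facts need only {\bf h1} and {\bf h2}: see \cite[Proposition 5.5]{dno4} and
\cite[Proposition 4.2 and Theorem 2.3]{dno5}.
\begin{enumerate}[leftmargin=28pt,label=(F\arabic*)]
\item The global attractor of $\tau_\lb$ exists, is the union of the bounded orbits, and has the
form $\mA_\lb=\{(\w,x)\mid\ml_\lb(\w)\le x\le\muk_\lb(\w)\}$. The equilibrium $\ml_\lb$ is lower
semicontinuous in $\w$ and left-continuous in $\lb$, and $\muk_\lb$ is upper semicontinuous in $\w$
and right-continuous in $\lb$. Both increase strictly with $\lb$ and tend uniformly to $\pm\infty$
as $\lb\to\pm\infty$.
\item Attractive and repulsive copies persist. That is, if the right-hand side and its
$x$-derivative are changed by a small enough amount on a strip $\W\times[-k,k]$ whose interior
contains the copy, then the new family has a copy of the same type, as uniformly close to the
original one as desired.
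\end{enumerate}
When $\lb$ varies in a bounded set, we take $R>0$ such that
$\pm(\mh(\w,\pm x)+\lb\,\mg(\w))<0$ for all $x\ge R$ and $\w\in\W$. We call $J:=[-R,R]$ and take
a bound $M\ge1$ for $|\mh_x|$ on $\W\times J$. The set $\W\times J$ is forward invariant and
contains $\mA_\lb$. The limits of $v_\lb(t,\w{\cdot}(-t),R)$ and $v_\lb(t,\w{\cdot}(-t),-R)$ as
$t\to\infty$ are $\muk_\lb(\w)$ and $\ml_\lb(\w)$. We define
\begin{align*}
 \mI&:=\{\lb\in\R\mid\text{$\tau_\lb$ has three hyperbolic copies $\mb_1<\mb_2<\mb_3$}\}\,,\\
 \mB&:=\{\lb\in\R\mid\text{$\mA_\lb$ is not an attractive copy}\}\,.
\end{align*}
The hypotheses are inherited by the restriction to a nonempty compact invariant set
$\W_0\subseteq\W$, and $\mI(\W_0)$ denotes the set $\mI$ of that restriction. Clearly,
$\mI(\W_0)\subseteq\mI(\W_1)\subseteq\mB$ if $\W_1\subseteq\W_0$.

\subsection{The upper Lyapunov exponent over a base measure}\label{sub:22}
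The maps
\[
 L_t(\w,\lb):=\max_{x\in J}\int_0^t\mh_x(\tau_\lb(s,\w,x))\,ds
\]
are continuous and satisfy $L_{t+s}(\w,\lb)\le L_t(\w,\lb)+L_s(\wt,\lb)$. For $\mu\in\minv$, let
\[
 \gamma(\mu,\lb):=\inf_{t>0}\frac1t\int_\W L_t(\w,\lb)\,d\mu
 =\lim_{t\to\infty}\frac1t\int_\W L_t(\w,\lb)\,d\mu\,.
\]
This map is upper semicontinuous. For $m\in\merg$, we define the closed set
\[
 \mB_m:=\{\lb\in\R\mid\gamma(m,\lb)\ge0\}\,.
\]
The next result uses standard arguments (compare \cite{stst}). Its first assertion shows that
$\gamma$ does not depend on $R$.

\begin{prop}\label{pr:gamma}
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $\gamma(\mu,\lb)$ is the maximum of $\int\mh_x\,d\nu$ over the $\tau_\lb$-invariant
measures $\nu$ on $\mA_\lb$ which project onto $\mu$.
\item[\rm(ii)] $\lb\notin\mB$ if and only if $\max_\w L_t(\w,\lb)<0$ for some $t>0$. The set
$\mB$ is closed, and $\mB=\bigcup_{m\in\merg}\mB_m$.
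\item[\rm(iii)] If $m\in\merg$ and $\gamma(m,\lb)>0$, then $\ml_\lb<\muk_\lb$ $m$-a.e.
\end{itemize}
\end{prop}
\begin{proof}
(i) Each such $\nu$ satisfies $t\int\mh_x\,d\nu\le\int L_t\,d\mu$. Conversely, let $x_t(\w)$ be the
largest point at which $L_t(\w,\lb)$ is attained, which is upper semicontinuous in $\w$. Let
$\nu_t$ be the average over $s\in[0,t]$ of the images of $\mu$ under
$\w\mapsto\tau_\lb(s,\w,x_t(\w))$. A limit point $\nu$ of $\nu_t$ as $t\to\infty$ is invariant,
and hence concentrated on $\mA_\lb$. It projects onto $\mu$, and
$\int\mh_x\,d\nu=\gamma(\mu,\lb)$.

(ii) If $\max_\w L_t<0$ for some $t$, subadditivity gives $C,\beta>0$ with $L_s\le C-\beta s$ for
all $s\ge0$. By \eqref{eq:der}, the fibers of the compact set $\mA_\lb$ are points. So $\mA_\lb$
is an attractive copy, and $\gamma(\cdot,\lb)<0$. If $\max_\w L_t\ge0$ for all $t$, averaging along
maximizing orbit segments gives an invariant measure $\nu$ on $\mA_\lb$ with
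$\int\mh_x\,d\nu\ge0$. One of its ergodic components has the same property, and it projects onto
some $m\in\merg$. Hence $\lb\in\mB_m$ and $\lb\in\mB$. The first condition is open in $\lb$, so
$\mB$ is closed.

(iii) Otherwise $\ml_\lb=\muk_\lb$ $m$-a.e., by ergodicity, and (i) gives
$\gamma(m,\lb)=\int\mh_x(\w,\muk_\lb(\w))\,dm$. For $\ep>0$, the positive bounded map
$z:=\muk_{\lb+\ep}-\muk_\lb$ satisfies $z'/z\ge\mh[\w;\muk_\lb,\muk_{\lb+\ep}]$ along the orbits.
Birkhoff's theorem yields $\int\mh[\w;\muk_\lb,\muk_{\lb+\ep}]\,dm\le0$. Letting
$\ep\downarrow0$ and using (F1), we get $\gamma(m,\lb)\le0$, a contradiction.
\end{proof}

\section{The global bifurcation diagram over a compact base}\label{sec:3}
This section begins with three estimates for solutions with different forcing terms.
Proposition \ref{pr:I} derives from them a criterion for the existence of three hyperbolic copies.
Theorem \ref{th:main} describes the diagram, and Theorems \ref{th:min} and \ref{th:proc} deal with
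a minimal base and with a single process.

\begin{lema}\label{le:ineq}
Let $c,\eta>0$, and let $x_1,x_2,y$ be solutions with values in $J$ of $x'=\mh(\wt,x)+q(t)$ for
bounded measurable maps $q=q_1,q_2,q_0$, respectively. There are $C,\beta>0$, depending only on
$\mh,R,c$ and $\eta$, with the next properties.
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] Let $q_2\ge q_1+c$. If $x_1(t)\le x_2(t)$, then $x_2(s)-x_1(s)\ge c\,e^{-M}$ for
$s\ge t+1$. If $x_1(t)\ge x_2(t)$, then $x_1(t-1)-x_2(t-1)\ge c\,e^{-M}$.
\item[\rm(ii)] If $q_2\ge q_1+c$ and $x_1(0)\le x_2(0)$, then
\[
 \int_0^t\big(\mh_x(\ws,x_1(s))+\mh_x(\ws,x_2(s))\big)\,ds\le C-\frac{c\,t}{2R}
 \quad\text{for }t\ge0\,.
\]
\item[\rm(iii)] If $q_1\ge q_0\ge q_2$, $q_1-q_2\ge c$ and $x_1+\eta\le y\le x_2-\eta$, then
\[
 \int_0^t\mh_x(\ws,y(s))\,ds\ge\beta t-C\quad\text{for }t\ge0\,.
\]
\end{itemize}
\end{lema}
\begin{proof}
Let $\Delta(\w)$ be the uniform distance on $J$ from $\mh_x(\w,\cdot)$ to the set of continuous
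concave functions. The map $\Delta$ is continuous and, by {\bf h3}, has zero integral for every
invariant measure. Hence
\begin{equation}\label{eq:defect}
 \lim_{t\to\infty}\frac1t\int_0^t\Delta(\ws)\,ds=0\quad\text{uniformly on }\W\,.
\end{equation}
The number $\mh[\w;x_1,x_2]$ is the mean of $\mh_x(\w,\cdot)$ on $[x_1,x_2]$. A concave function
lies above its chords and below a support line at $y$. So, for points $x_1<y<x_2$ of $J$, and with
$a:=1/(y-x_1)$ and $b:=1/(x_2-y)$,
\begin{align}
 \mh_x(\w,x_1)+\mh_x(\w,x_2)&\le2\,\mh[\w;x_1,x_2]+4\Delta(\w)\,,\label{eq:two}\\
 a\,\mh[\w;x_1,y]+b\,\mh[\w;y,x_2]&\le(a+b)\big(\mh_x(\w,y)+2\Delta(\w)\big)\,.\label{eq:three}
\end{align}
In \eqref{eq:three}, the two terms containing the slope of the support line cancel.

(i) The map $z:=x_2-x_1$ solves $z'=\mh[\wt;x_1,x_2]\,z+q_2-q_1$, whose linear coefficient is
bounded by $M$. Both assertions follow by variation of constants.

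(ii) For $t\ge1$ we have $c\,e^{-M}\le z\le2R$, and \eqref{eq:two} bounds the integrand by
$2z'/z-c/R+4\Delta$. It remains to integrate and use \eqref{eq:defect}.

(iii) Along the solutions,
\[
 a'=-a\,\mh[\wt;x_1,y]+a^2(q_1-q_0)\,,\qquad b'=-b\,\mh[\wt;y,x_2]+b^2(q_0-q_2)\,.
\]
Since $1/(2R)\le a,b\le1/\eta$, inequality \eqref{eq:three} gives
\[
 \mh_x(\wt,y)\ge-\frac{(a+b)'}{a+b}+\frac{c\,\eta}{8R^2}-2\Delta(\wt)\,.
\]
We integrate and use \eqref{eq:defect} again.
\end{proof}

In what follows, the continuity of a family of copies refers to the uniform topology.

\begin{prop}\label{pr:I}
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $\lb\in\mI$ if and only if $\tau_\lb$ has a repulsive copy. This copy $\mm_\lb$ is
unique, satisfies $\ml_\lb<\mm_\lb<\muk_\lb$, and is continuous and strictly decreasing in $\lb$.
\item[\rm(ii)] For $\lb_1<\lb_2$, $(\lb_1,\lb_2)\subseteq\mI$ if and only if
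$\ml_{\lb_2}\le\muk_{\lb_1}$ on $\W$. The set $\mI$ is empty or a bounded open interval.
\item[\rm(iii)] Let $\mI=(\lb_-,\lb^+)$ be nonempty. Then $\muk_\lb$ for $\lb>\lb_-$ and $\ml_\lb$
for $\lb<\lb^+$ are continuous families of attractive copies, whose domains of attraction are
separated by $\mm_\lb$ if $\lb\in\mI$. The pointwise limits $\mm_{\lb_-}$ and $\mm_{\lb^+}$ of
$\mm_\lb$ satisfy $\inf_\W(\muk_{\lb_-}-\mm_{\lb_-})=\inf_\W(\mm_{\lb^+}-\ml_{\lb^+})=0$.
\end{itemize}
\end{prop}
\begin{proof}
We first prove two auxiliary assertions.
\smallskip

(A) {\em Let $\mr$ be a repulsive copy for $\lb_0$. Then $\muk_\lb$, for $\lb>\lb_0$, is a
continuous family of attractive copies, $\muk_\lb$ attracts the solutions which start on or above
$\mr$, and every repulsive copy for $\lb$ is strictly below $\mr$. The symmetric statement holds
for $\lb<\lb_0$ and $\ml_\lb$.}

The set $\mN:=\{(\w,x)\mid\mr(\w)\le x\le R\}$, where $R$ can be taken as large as needed, is
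forward $\tau_\lb$-invariant. By Lemma \ref{le:ineq}(ii) with $x_1(t)=\mr(\wt)$, there are
$C,\beta>0$ such that $\int_0^t\mh_x\,ds\le C-\beta t$ along every forward orbit in $\mN$. So $\mN$
meets no repulsive copy and, by \eqref{eq:der}, its fibers are contracted exponentially. Its maximal
invariant subset is therefore a compact graph. Since $\muk_\lb>\muk_{\lb_0}\ge\mr$, it is the graph
of $\muk_\lb$, which is thus an attractive copy. The nearby copies given by (F2) lie in $\mN$, so
they are the upper equilibria for their parameters. This gives the continuity in $\lb$.
\smallskip

(B) {\em Let $\lb_1<\lb_2$, $\lb\in[\lb_1,\lb_2]$ and $\eta>0$. If, for every $\w$, the compact set
$\{\ml_{\lb_2}+\eta\le x\le\muk_{\lb_1}-\eta\}$ contains a full $\tau_\lb$-orbit through the fiber
over $\w$, then $\tau_\lb$ has a repulsive copy.}

The union of the full orbits in that set is compact and invariant, and its fibers are nonempty
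intervals. Lemma \ref{le:ineq}(iii), with $x_1(t)=\ml_{\lb_2}(\wt)$ and $x_2(t)=\muk_{\lb_1}(\wt)$,
gives $\int_0^t\mh_x\,ds\ge\beta t-C$ along these orbits. By \eqref{eq:der} the fibers are points,
so the union is a repulsive copy.
\smallskip

(i)-(ii) Assume that $\ml_{\lb_2}\le\muk_{\lb_1}$ and $\lb_1<\lb<\lb_2$. By comparison, the compact
set $\{\ml_{\lb_2}\le x\le\muk_{\lb_1}\}$ is backward $\tau_\lb$-invariant. Its fibers are
nonempty, so it contains a full orbit through each of them. By the second assertion of Lemma
\ref{le:ineq}(i), these orbits stay at a uniform distance from $\ml_{\lb_2}$ and $\muk_{\lb_1}$.
So (B) gives a repulsive copy for $\lb$. If $\lb\in\mI$, then (F2) applied to $\mb_1$ and $\mb_3$
gives $\ml_{\lb+\ep}\le\muk_{\lb-\ep}$ for small $\ep>0$, and hence $\tau_\lb$ has a repulsive copy.

Conversely, let $\mr$ be a repulsive copy for $\lb$. By (F2), there are repulsive copies
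$\mr_{\lb'}$ for $\lb'$ near $\lb$, which tend to $\mr$ as $\lb'\to\lb$. By (A), $\ml_\lb$ and
$\muk_\lb$ are attractive copies. They cannot meet $\mr$, so $\ml_\lb<\mr<\muk_\lb$ and $\lb\in\mI$.
If $\bar\mr$ is another repulsive copy for $\lb$, then (A) gives $\mr_{\lb'}<\bar\mr$ for $\lb'>\lb$.
Hence $\mr\le\bar\mr$, and equality holds by symmetry. Continuity and monotonicity follow from (F2)
and (A). This proves (i) and the ``if'' part of (ii).

For $\lb_1<\lb_2$ in $\mI$, we have $\ml_{\lb_2}<\mm_{\lb_2}<\mm_{\lb_1}<\muk_{\lb_1}$. So the open
set $\mI$ is an interval, which is bounded by (F1). The one-sided continuity in (F1) gives the
``only if'' part of (ii).

(iii) The first assertion follows from (A) and (i). The limit $\mm_{\lb^+}$ is a bounded
$\tau_{\lb^+}$-equilibrium, and $\mm_{\lb^+}\le\mm_{\lb_0}<\muk_{\lb_0}$ for $\lb_0\in\mI$. If
$\inf_\W(\mm_{\lb^+}-\ml_{\lb^+})>0$, then (B) with $\lb_1=\lb_0$ and $\lb=\lb_2=\lb^+$ gives
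$\lb^+\in\mI$, which is false. The argument at $\lb_-$ is symmetric.
\end{proof}

For $\lb_1<\lb_2$, we define
\[
 \mO(\lb_1,\lb_2):=\{\w\in\W\mid\ml_{\lb_2}(\w)\le\muk_{\lb_1}(\w)\}\,.
\]
This set is closed by semicontinuity, and backward invariant by comparison. By Proposition
\ref{pr:I}(ii), for every nonempty compact invariant set $\W_0$,
\begin{equation}\label{eq:crit}
 \W_0\subseteq\mO(\lb_1,\lb_2)\quad\Longleftrightarrow\quad(\lb_1,\lb_2)\subseteq\mI(\W_0)\,.
\end{equation}

\begin{teor}\label{th:main}
Let $\mh$ satisfy {\bf h1}, {\bf h2} and {\bf h3}.
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $\mB=\bigcup_{m\in\merg}\mB_m$ is closed. The set $\mI$ is the interior of
$\bigcap_{\w\in\W}\mI(\W_\w)$, and it is empty or a bounded open interval.
\item[\rm(ii)] Let $m\in\merg$. If $\mI(\supp m)$ is nonempty, then $\mB_m$ is its closure.
Otherwise, $\mB_m$ has at most one point.
\item[\rm(iii)] If $\mI$ is empty, then there is no repulsive copy for any $\lb$.
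\item[\rm(iv)] If $\mI=(\lb_-,\lb^+)$ is nonempty, then the copies behave as described in
Proposition {\rm\ref{pr:I}}, and $\mB$ is a compact interval:
\[
 \mB=[\lb_*,\lb^*]=\bigcup_{\w\in\W}\overline{\mI(\W_\w)}
 =\bigcup_{\mM\subseteq\W\ \mathrm{minimal}}\overline{\mI(\mM)}\,.
\]
For $\lb\in\mB\setminus[\lb_-,\lb^+]$, we have $\inf_\W(\muk_\lb-\ml_\lb)=0$, and
$\ml_\lb<\muk_\lb$ $m$-a.e.~for every $m$ with $\lb\in\mB_m$.
\end{itemize}
\end{teor}
\begin{proof}
(i) and (iii) follow from Propositions \ref{pr:gamma}(ii) and \ref{pr:I}, and from \eqref{eq:crit}.

(ii) Let $\lb_1<\lb_2$. The backward invariant set $\mO:=\mO(\lb_1,\lb_2)$ has $m$-measure $0$ or
$1$. Let $\hat L_t(\w,\lb)$ be defined as $L_t(\w,\lb)$, but taking the maximum on the fiber of
$\mA_\lb$. It is upper semicontinuous in $\w$, and Proposition \ref{pr:gamma}(i) gives
$t\,\gamma(m,\lb)\le\int\hat L_t(\w,\lb)\,dm$. For $\w\notin\mO$, Lemma \ref{le:ineq}(ii) gives
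\[
 \hat L_t(\w,\lb_1)+\hat L_t(\w,\lb_2)\le C-\frac{g_0(\lb_2-\lb_1)}{2R}\,t\,.
\]
Therefore $\gamma(m,\lb_1)+\gamma(m,\lb_2)<0$ if $m(\mO)=0$. So, if $\lb_1,\lb_2\in\mB_m$, then
$\supp m\subseteq\mO$, and \eqref{eq:crit} gives $(\lb_1,\lb_2)\subseteq\mI(\supp m)$. On the other
hand, a repulsive copy over $\supp m$ has a positive exponent, so $\mI(\supp m)$ is contained in
the closed set $\mB_m$. These two facts prove (ii).

(iv) Each set $\mI(\supp m)$ contains $\mI$, and it is contained in $\mI(\mM)$ for every minimal
$\mM\subseteq\supp m$. So (i) and (ii) show that $\mB$ equals both unions and is a closed interval.
We take $\lb_0\in\mI$. If $|\lb|$ is large, then $\mA_\lb$ lies on one side of $\mm_{\lb_0}$, and
the proof of (A) shows that it is an attractive copy. Hence $\mB$ is bounded.

Let $\lb>\lb^+$; the case $\lb<\lb_-$ is symmetric. If $\inf_\W(\muk_\lb-\ml_\lb)>0$, the
continuity of the upper copies gives $\ml_\lb\le\muk_{\lb-\ep}$ for small $\ep>0$. Then
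$(\lb-\ep,\lb)\subseteq\mI$, which is false. Finally, if $\ml_\lb=\muk_\lb$ $m$-a.e., then
$\gamma(m,\lb)=\int\mh_x(\w,\muk_\lb(\w))\,dm<0$, so $\lb\notin\mB_m$.
\end{proof}

Parts (i) and (iv), together with (F1), contain all the conclusions of \cite[Theorem 4.4]{dno5}.
Part (ii) shows that $\mB$ never has more connected components than there are ergodic measures.
For a minimal base the description is more precise.

\begin{teor}\label{th:min}
Let $\W$ be minimal. Then $\mB$ is compact, and exactly one of the next cases holds.
\begin{itemize}[leftmargin=22pt]
\item[\rm(S)] $\mI$ is nonempty and $\mB=\overline\mI$: the diagram is a double saddle-node.
\item[\rm(N)] $\mI$ is empty. There are a relatively closed set $E\subseteq\merg$, perhaps empty,
and a continuous surjection $\phi\colon E\to\mB$ such that $\mB_m=\{\phi(m)\}$ for $m\in E$ and
$\mB_m$ is empty for $m\notin E$. For $\lb\in\mB$ there is no hyperbolic copy. If $\mB$ has more
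than one point, then $\inf_\W(\muk_\lb-\ml_\lb)=0$ for all $\lb$.
\end{itemize}
\end{teor}
\begin{proof}
Every $m\in\merg$ has full support, so $\mh_x(\w,\cdot)$ is concave for all $\w$. If $\mh_x<0$
everywhere, then $\mB$ is empty. Otherwise $\mh_x(\w_0,x_0)\ge0$ at some point, and {\bf h2} gives
$x_1<x_0<x_2$ with $\mh_x(\w_0,x_i)<0$ for $i=1,2$. By concavity, $\mh_x(\w,x)\to-\infty$ as
$|x|\to\infty$, uniformly on a neighborhood $U$ of $\w_0$. For large $|x|$ and all $\w$, we also have
\[
 \mh_x(\w,x)\le2\,\mh[\w;0,x]-\mh_x(\w,0)\le-\mh_x(\w,0)\,.
\]
Minimality gives $\inf_{m\in\merg}m(U)>0$. So (F1) and Proposition \ref{pr:gamma} show that
$\lb\notin\mB$ for large $|\lb|$, and $\mB$ is compact.

Case (S) follows from Theorem \ref{th:main}(iv). Let $\mI$ be empty. By Theorem \ref{th:main}(ii),
the closed subset $\{\gamma\ge0\}$ of $\merg\times\mB$ is the graph of a map $\phi$ onto $\mB$.
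Since $\mB$ is compact, $\phi$ is continuous and its domain is relatively closed.

For $\lb\in\mB$ there is no repulsive copy. Suppose that $\mb$ is an attractive one. It is not the
whole attractor; say $\muk_\lb(\w)>\mb(\w)$ for some $\w$. There is $\rho>0$ such that $\mb$ attracts
its $\rho$-neighborhood at a uniform exponential rate. This forces $\muk_\lb-\mb\ge\rho$ at
$\w{\cdot}(-t)$ for all large $t$, and hence on $\mathbb A_\w=\W$, by semicontinuity. Now (F2) gives
$\ml_{\lb+\ep}\le\muk_\lb$ for small $\ep>0$, so $\mI$ is nonempty, a contradiction.

Finally, if $\muk_\lb-\ml_\lb\ge\eta>0$, then \eqref{eq:der} gives $L_t(\cdot,\lb)\ge\log(\eta/(2R))$
for all $t$. So $\lb\in\mB_m$ for every $m$, and $\mB=\{\lb\}$.
\end{proof}

For a minimal base, case {\bf p3} of \cite{dno6} is thus case (N) with at least two points in $\mB$.
We now return to an arbitrary base and consider a single equation.

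\begin{teor}\label{th:proc}
Let $\w\in\W$, and let $\mJ_\w$ be the set of values of $\lb$ for which the corresponding equation
\eqref{eq:fam} has more than one bounded solution. If $\mI(\mathbb A_\w)$ is nonempty, then
$\mI(\mathbb A_\w)\subseteq\mJ_\w\subseteq\overline{\mI(\mathbb A_\w)}$. Otherwise, $\mJ_\w$ has at
most one point, and it is the set of discontinuities of $\lb\mapsto\muk_\lb(\w)$.
\end{teor}
\begin{proof}
Let $\lb_1<\lb_2$ belong to $\mJ_\w$. If $t\ge0$ and $\w{\cdot}(-t)\notin\mO(\lb_1,\lb_2)$, then the
mean value theorem, \eqref{eq:der} and Lemma \ref{le:ineq}(ii) give
\[
 0<\big(\muk_{\lb_1}(\w)-\ml_{\lb_1}(\w)\big)\big(\muk_{\lb_2}(\w)-\ml_{\lb_2}(\w)\big)
 \le4R^2\,e^{C-g_0(\lb_2-\lb_1)t/(2R)}.
\]
This is impossible for large $t$. So $\mathbb A_\w\subseteq\mO(\lb_1,\lb_2)$, and \eqref{eq:crit}
gives $(\lb_1,\lb_2)\subseteq\mI(\mathbb A_\w)$.

Now let $\lb_1<\lb<\lb_2$ belong to $\mI(\mathbb A_\w)$. We extend the repulsive copies over
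$\mathbb A_\w$ for $\lb_1$ and $\lb_2$ to continuous maps $\mb_1,\mb_2\colon\W\to J$. The inequalities
\[
 \mb_2(\bar\w)<\mb_1(\bar\w)\,,\quad v_\lb(1,\bar\w,\mb_1(\bar\w))>\mb_1(\bar\w{\cdot}1)\,,\quad
 v_\lb(1,\bar\w,\mb_2(\bar\w))<\mb_2(\bar\w{\cdot}1)
\]
hold on $\mathbb A_\w$. Hence there is $n_0$ such that they hold at $\bar\w=\w{\cdot}(-n)$ for all
$n\ge n_0$. So the solutions which start at time $-n$ from $R$ and $-R$ are, at time $-n_0$, above
$\mb_1$ and below $\mb_2$, respectively. Letting $n\to\infty$, we get $\ml_\lb<\muk_\lb$ at
$\w{\cdot}(-n_0)$. Thus $\mI(\mathbb A_\w)\subseteq\mJ_\w$.

These two facts prove the inclusions and the bound on $\mJ_\w$. When $\mJ_\w$ has at most one point,
(F1) shows that the left and right limits of $\lb\mapsto\muk_\lb(\w)$ at any $\lb$ are $\ml_\lb(\w)$
and $\muk_\lb(\w)$, which gives the last assertion.
\end{proof}

In particular, the values $\bar\lb_\diamond$ and $\bar\lb^\diamond$ of \cite[Theorem 4.5]{dno5} are
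always the endpoints of $\mI(\mathbb A_{\bar\w})$. There, this is proved when
$\W_{\bar\w}=\mathbb A_{\bar\w}$.

\section{Realization of the diagrams by a forced double well}\label{sec:4}
In this section, $\W$ is minimal and {\em aperiodic}: it is neither a fixed point nor a periodic
orbit. We call $f(x):=x-x^3$ and consider
\begin{equation}\label{eq:well}
 x'=f(x)+p(\wt)+\lb
\end{equation}
for $p\in C(\W)$. We write $\mB(p)$, $\mI(p)$ and $\gamma_p$ for the corresponding objects, and
$\|\cdot\|$ for the supremum norm. These equations also satisfy the smoothness and strictness
conditions of \cite{dno5} and \cite{dno6}.

We fix a nonempty, compact and totally disconnected set $E\subseteq\merg$, a continuous map
$\phi\colon E\to\R$ and a number $\theta\in(0,1)$. The goal is to find $p$ with $\mB(p)=\phi(E)$. It
will be the limit of maps $p_n$ with empty $\mB(p_n)$, for which smaller and smaller controls
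suffice to produce an exponent larger than $\theta$ over each $m\in E$ at $\lb=\phi(m)$. Sections
\ref{sub:41} and \ref{sub:42} prepare the tools, Section \ref{sub:43} contains the inductive step,
and Section \ref{sub:44} draws the conclusions.

\subsection{Exponents with controls}\label{sub:41}
The first lemma provides the starting point.

\begin{lema}\label{le:p0}
There exists $p_0\in C(\W)$ with empty $\mB(p_0)$.
\end{lema}
\begin{proof}
We take two disjoint orbit segments of length $2$, and $\psi\in C(\W)$ equal to $1$ near one of them
and to $-1$ near the other. By minimality, there is $t_0$ such that every orbit segment of length
$t_0$ contains a segment of length $2$ on which $\psi=1$ and another one on which $\psi=-1$. We take
$X>0$ with $3X^2>t_0$, and $A$ so large that $f+A>0$ on $(-\infty,X]$ and
$\int_{-\infty}^X(f(x)+A)^{-1}dx\le1$. Let $p_0:=A\psi$.

If $\lb\ge0$, every solution satisfies $x'\ge f(x)+A$ along a segment on which $\psi=1$, and hence
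$x\ge X$ on its second half. Therefore $\int_0^{t_0}f'(x(s))\,ds\le t_0-3X^2<0$. The case $\lb\le0$
is symmetric, and Proposition \ref{pr:gamma}(ii) applies.
\end{proof}

Let $\delta_0:=1+\|p_0\|+\max_E|\phi|$ and $\Lambda:=[-11\delta_0,11\delta_0]$. Then
\begin{equation}\label{eq:out}
 \mB(p)\subseteq\Lambda\quad\text{if }\|p\|\le10\delta_0\,.
\end{equation}
Indeed, for $\lb\notin\Lambda$ we have $p+\lb\ge1$ or $p+\lb\le-1$, so the attractor lies in
$\{|x|\ge1\}$, where $f'\le-2$.

From now on, $R$ is fixed with $f(R)+30\delta_0<0$, and $M:=3R^2$. A {\em forcing} is a measurable
map $q\colon[0,\infty)\to[-30\delta_0,30\delta_0]$. All the forcings used below respect this bound.
Let $x_q(t,s,x)$ be the solution of $x'=f(x)+q(t)$ with value $x$ at time $s$, and let
\[
 \ell_t[q]:=\max_{x\in J}\int_0^tf'(x_q(s,0,x))\,ds\,.
\]
Then $|\ell_t[q]|\le Mt$ and $\ell_{t+s}[q]\le\ell_t[q]+\ell_s[q(t+\cdot)]$. Gronwall's inequality
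gives constants $C_t$ such that
\begin{equation}\label{eq:lip}
 |\ell_t[q]-\ell_t[\bar q]|\le C_t\int_0^t|q(s)-\bar q(s)|\,ds\,.
\end{equation}
For a bounded Borel map $p$ on $\W$, $r\ge0$ and $\mu\in\minv$, we call $p_\w(t):=p(\wt)$ and define
\[
 L^r_t(\w,p):=\sup_{|u|\le r}\ell_t[p_\w+u]\,,\qquad
 \Gamma^r(\mu,p):=\inf_{t>0}\frac1t\int_\W L_t^r(\w,p)\,d\mu\,,
\]
where $u$ ranges over the Borel maps $[0,\infty)\to[-r,r]$. The maps $L^r_t$ are subadditive, so the
infimum is also the limit as $t\to\infty$. Note that $\Gamma^0(\mu,p+\lb)=\gamma_p(\mu,\lb)$, and that
\begin{equation}\label{eq:mono}
 L^r_t(\w,\bar p)\le L_t^{r+\|\bar p-p\|}(\w,p)\,.
\end{equation}
By \eqref{eq:lip}, $L^r_t(\w,p)$ is continuous in $(r,\w,p)$ for $p\in C(\W)$. For invariant $\mu$,
the integral $\int L^r_t(\w,p)\,d\mu$ is Lipschitz in $p$ for the norm of $L^1(\mu)$, with a constant
independent of $\mu$.

Given $c,S>0$, we say that a forcing $q$ is {\em $(c,S)$-controllable} if
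\[
 x_{q-c}(s+S,s,x)\le x_q(s+S,s,y)\le x_{q+c}(s+S,s,x)\quad\text{for all $s\ge0$ and $x,y\in J$}.
\]

\begin{lema}\label{le:control}
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] Let $q$ be $(c,S)$-controllable, $s\ge0$ and $x,y\in J$. There is a control $u$ with
$|u|\le c$ such that $x_{q+u}(t,s,x)=x_q(t,s,y)$ for $t\ge s+S$.
\item[\rm(ii)] There is $T(c,S)$ such that $\ell_t[q]+\ell_t[\bar q]\le-1$ whenever $t\ge T(c,S)$,
$q$ is $(c,S)$-controllable, and either $\bar q\ge q+c$ or $\bar q\le q-c$.
\item[\rm(iii)] Let $s_0\ge1$. Assume that every interval $[s,s+S]$ with $s\ge0$ contains an interval
$[s_1,s_1+s_0]$ with $2R\exp(\ell_{s_0}[q(s_1+\cdot)])\le c\,e^{-M}$. Then $q$ is $(c,S)$-controllable.
\end{itemize}
\end{lema}
\begin{proof}
(i) We take $u=c$ if $x\le y$ and $u=-c$ otherwise, until the two solutions meet, and $u=0$ afterwards.

(ii) At time $S$, all the solutions for the larger forcing are above all those for the smaller one.
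We apply Lemma \ref{le:ineq}(ii) from that time on.

(iii) At time $t:=s_1+s_0$, we have $|x_q(t,s,x)-x_q(t,s,y)|\le c\,e^{-M}$. Lemma \ref{le:ineq}(i)
gives $x_{q+c}(t,s,x)\ge x_q(t,s,x)+c\,e^{-M}\ge x_q(t,s,y)$, and this order persists. The other
inequality is symmetric.
\end{proof}

We will also use Rokhlin's lemma for aperiodic flows \cite{lind}, in this form. For $m\in\merg$ and
$H>1$, there are a Borel set $Y\subset\W$ and a measure $m_Y$ on $Y$ such that
$(\w,s)\mapsto\ws$ is injective on $Y\times[0,H)$, its image has $m$-measure at least $1-1/H$, and it
takes $m_Y\times ds$ to the restriction of $m$ to that image. We call the image a {\em tower of
height $H$}. Note that $m_Y(Y)\le1/H$.

\subsection{Slow functions that separate ergodic measures}\label{sub:42}
Let $\mP$ be the compact space of Borel probability measures on $\W$, and let $\mu_{n,\w}\in\mP$ be
the average of the Dirac masses at $\ws$ for $s\in[0,n]$.

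\begin{lema}\label{le:slow}
Let $E_1,\dots,E_k$ be nonempty compact subsets of $\merg$ with pairwise disjoint open neighborhoods
$U_1,\dots,U_k$ in $\mP$, and let $\xi\in(0,1/2)$. There is $n$ such that, for every $\xi'>0$, there
are continuous maps $\chi_1,\dots,\chi_k\colon\W\to[0,1]$ satisfying:
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] at each point, at most one of them is nonzero;
\item[\rm(ii)] $|\chi_j(\wt)-\chi_j(\w)|\le\xi'|t|$ for all $\w$ and $t$;
\item[\rm(iii)] $\int(1-\chi_j)\,dm\le\xi$ for all $m\in E_j$;
\item[\rm(iv)] $\mu(\{\w\mid\chi_j(\w)>0,\ \mu_{n,\w}\notin U_j\})\le2\xi$ for all $\mu\in\minv$.
\end{itemize}
\end{lema}
\begin{proof}
We metrize $\mP$ by $D(\mu,\nu):=\sum_i2^{-i}|\int\varphi_i\,d\mu-\int\varphi_i\,d\nu|$, where
$(\varphi_i)$ is dense in the unit ball of $C(\W)$. The maps $a_n(m):=\int D(\mu_{n,\w},m)\,dm(\w)$
are continuous on $\bigcup_jE_j$. They satisfy $a_{2n}\le a_n$, by convexity and invariance, and
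they tend to $0$ by Birkhoff's theorem. By Dini's theorem, the convergence is uniform along the
powers of $2$.

We take Lipschitz maps $\Psi_j\colon\mP\to[0,1]$ equal to $0$ on $E_j$ and to $1$ outside $U_j$. Then
we can choose $n$ such that $\psi_j(\w):=\Psi_j(\mu_{n,\w})$ satisfies $\int\psi_j\,dm\le\xi^2$ for
all $m\in E_j$ and all $j$. For $H:=1/(2\xi\xi')$, we define
\[
 \bar\psi_j(\w):=\frac1{2H}\int_{-H}^H\psi_j(\wt)\,dt\,,\qquad
 \chi_j:=\max\{0,\,1-\bar\psi_j/\xi\}\,.
\]
Property (i) follows from $\psi_i+\psi_j\ge1$ for $i\ne j$, property (ii) from the choice of $H$,
and property (iii) from $1-\chi_j\le\bar\psi_j/\xi$.

To prove (iv), let $A:=\{\chi_j>0\}$. If $\w{\cdot}t_0\in A$ for some $t_0\in[0,H]$, then
$\int_0^H\psi_j(\wt)\,dt\le2H\bar\psi_j(\w{\cdot}t_0)\le2H\xi$. Hence
$\int_0^H(1_A\psi_j)(\wt)\,dt\le2H\xi$ for every $\w$. Integrating with respect to $\mu$ gives
$\int_A\psi_j\,d\mu\le2\xi$, which implies (iv).
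\end{proof}

\subsection{The inductive step}\label{sub:43}
We say that $(p,\delta)\in C(\W)\times(0,\delta_0]$ is a {\em good pair} if
\[
 \mB(p)\text{ is empty}\qquad\text{and}\qquad\inf_{m\in E}\Gamma^\delta(m,p+\phi(m))>\theta\,.
\]
The pair $(p_0,\delta_0)$ is good: the control $u=-(p_0)_\w-\phi(m)$ makes $x\equiv0$ a solution, and
$f'(0)=1$. Let $K_\ep$ be the open $\ep$-neighborhood of $\phi(E)$.

\begin{prop}\label{pr:step}
Let $(p,\delta)$ be a good pair with $\|p\|\le7\delta_0$, and let $\ep>0$. There is a good pair
$(\tilde p,\tilde\delta)$ with $\tilde\delta\le\delta/2$ and $\|\tilde p-p\|\le3\delta$ such that
$\mB(\hat p)\subseteq K_\ep$ for every $\hat p\in C(\W)$ with $\|\hat p-\tilde p\|\le6\tilde\delta$.
\end{prop}
\begin{proof}
{\em Step 1: constants and a reserved region.} Since $\mB(p)$ is empty, Proposition
\ref{pr:gamma}(ii), subadditivity and the compactness of $\Lambda$ give $t_*\ge1$ with
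$L^0_{t_*}(\w,p+\lb)\le-2$ on $\W\times\Lambda$. We choose $c>0$ such that $26c\le\min\{\delta,\ep\}$ and
\begin{equation}\label{eq:contr}
 L^{25c}_{t_*}(\w,p+\lb)\le-1\quad\text{for all }(\w,\lb)\in\W\times\Lambda\,,
\end{equation}
and we set $\tilde\delta:=2c$. Let $s_0$ be a positive multiple of $t_*$ with
$2R\,e^{-s_0/t_*}\le c\,e^{-M}$, and let $C_0:=2M(2s_0+1)$. We fix $\theta_1>\theta$ and $N>s_0+1$ with
\begin{equation}\label{eq:N}
 \theta_1+C_0/N<\inf_{m\in E}\Gamma^\delta(m,p+\phi(m))\,.
\end{equation}

Let $\Sigma$ be a closed orbit segment of length $s_0$. Since there are no periodic points, $\Sigma$
has an open neighborhood $W$ which is disjoint from $W{\cdot}t$ for all $t\in[s_0+1,N]$. So, in any
time interval of length $N$, the visits of an orbit to $W$ lie in an interval of length $s_0+1$. We
take a continuous map $\kappa\colon\W\to[0,1]$ equal to $1$ outside $W$ and to $0$ on a closed
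neighborhood $W_0$ of $\Sigma$.

By minimality, there is $S$ such that every orbit segment of length $S$ contains a segment of length
$s_0$ inside $W_0$. So \eqref{eq:contr} and Lemma \ref{le:control}(iii) give the next property, for
all $\w\in\W$ and $\lb\in\Lambda$.
\begin{itemize}[leftmargin=25pt]
\item[(C)] If $|q(t)-p(\wt)-\lb|\le25c$ whenever $\wt\in W_0$, then the forcing $q$ is
$(c,S)$-controllable.
\end{itemize}
Finally, we fix a multiple $T$ of $t_*$ with $T\ge\max\{S,T(c,S)\}$ and $2MS/T<\theta_1-\theta$. For
$\mu\in\mP$, we write
\[
 G^r(\mu,w):=\int_\W L_T^r(\w,p+w)\,d\mu\,.
\]

{\em Step 2: a positive exponent over one measure.} We fix $m\in E$ and call $\bar p:=p+\phi(m)$. We
will find a Borel map $w$ with $|w|\le2\delta$ and $w=0$ on $W_0$ such that
\begin{equation}\label{eq:a}
 G^0(m,w+\phi(m))>\theta_1T\,.
\end{equation}

Let $H>T$, and let $y$ be a solution on $[0,H]$ for a forcing $\bar p_\w+u_0$, with $|u_0|\le\delta$
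and $y(0)\in J$. By \eqref{eq:contr} and Lemma \ref{le:control}(iii), the forcings
$\bar p_\w\pm\delta$ are $(c,s_0)$-controllable. So, by comparison, a solution for $\bar p_\w+2\delta$
which starts in $J$ below $y$ meets $y$ within time $s_0$. The same holds for $\bar p_\w-2\delta$ from
above.

The visits to $W$ during $[0,H]$ are covered by at most $H/N+1$ intervals of length $s_0+1$. Starting
from $y(0)$, we define a control $u$ as follows. On these intervals, $u=0$. Outside them,
$u=\pm2\delta$ pushes the solution towards $y$ until they meet, and then $u=u_0$ until the next
interval. Thus $\kappa_\w u=u$, and the new solution differs from $y$ for a total time of at most
$(2s_0+1)(H/N+1)$. Therefore
\[
 \sup_{|u|\le2\delta}\ell_H[\bar p_\w+\kappa_\w u]\ge L_H^\delta(\w,\bar p)-C_0(H/N+1)\,.
\]
By \eqref{eq:lip}, the maps $\w\mapsto\ell_H[\bar p_\w+\kappa_\w u]$ are equicontinuous. So there is a
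choice $\w\mapsto u^\w$, constant on each set of a finite Borel partition of $\W$, which attains this
supremum up to $1$.

We take a tower of height $H$ for $m$. We define $w(\ws):=\kappa(\ws)\,u^\w(s)$ for $\w\in Y$ and
$s\in[0,H)$, and $w:=0$ off the tower. Then
\begin{equation}\label{eq:t1}
 L^0_H(\w,\bar p+w)\ge L^\delta_H(\w,\bar p)-C_0(H/N+1)-1\quad\text{for }\w\in Y\,.
\end{equation}
Let $F$ equal $L_H^\delta(\w,\bar p)/H$ on the column over each $\w\in Y$, and $M$ off the tower.
Splitting an orbit segment into complete columns and the remaining pieces, we get
$L_t^\delta(\w,\bar p)\le\int_0^tF(\ws)\,ds+4MH$ for all $\w$ and $t$. Hence
\begin{equation}\label{eq:t2}
 \Gamma^\delta(m,\bar p)\le\int_\W F\,dm\le\int_YL_H^\delta(\w,\bar p)\,dm_Y+\frac MH\,.
\end{equation}
Next, we split $[0,H]$ into intervals of length $T$ and two shorter end pieces, and we average over
the position of the first cut. This gives $L_H^0(\w,\bar p+w)\le T^{-1}\int_0^HL_T^0(\ws,\bar p+w)\,ds+3MT$,
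and so
\begin{equation}\label{eq:t3}
 \int_YL^0_H(\w,\bar p+w)\,dm_Y\le\frac1T\,G^0(m,w+\phi(m))+\frac{M+3MT}H\,.
\end{equation}
For large $H$, inequalities \eqref{eq:N} and \eqref{eq:t1}--\eqref{eq:t3} give \eqref{eq:a}.
\smallskip

{\em Step 3: negative exponents over the same measure.} If $\lb\in\Lambda\setminus K_\ep$, then
$|\lb-\phi(m)|\ge26c$. So (C) and Lemma \ref{le:control}(ii) give
$G^0(m,w+\phi(m))+G^{25c}(m,w+\lb)\le-1$, and \eqref{eq:a} yields
\begin{equation}\label{eq:b}
 G^{25c}(m,w+\lb)<0\quad\text{for }\lb\in\Lambda\setminus K_\ep\,.
\end{equation}

For $i\ge2$, let $\zeta_i$ be $1$ on the lower half of a tower of height $i$ for $m$, and $-1$
elsewhere. Then $\int\zeta_i\,dm\to0$. For each $t>0$, the measure of the set of points $\w$ such that
$\zeta_i$ is not constant on $\w{\cdot}[0,t]$ also tends to $0$. So every weak limit point of
$(\zeta_i)$ in $L^2(m)$ is invariant and has zero mean. By ergodicity, $\zeta_i\to0$ weakly. Therefore
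\[
 \lim_{i\to\infty}G^r(m,sw+a\zeta_i+\lb)=\tfrac12\big(G^r(m,sw+a+\lb)+G^r(m,sw-a+\lb)\big)\,.
\]
By \eqref{eq:lip}, the limit is uniform in $s\in[0,1]$, $a\in[c,13c]$ and $\lb\in\Lambda$. If
$0\le r\le a-c$, then (C) and Lemma \ref{le:control}(ii) show that the right-hand side is at most
$-1/2$. Hence $\zeta:=\zeta_i$, for large $i$, satisfies
\begin{align}
 G^{12c}(m,sw+13c\,\zeta+\lb)&<0\quad\text{for }s\in[0,1],\ \lb\in\Lambda\,,\label{eq:c}\\
 G^0(m,w+a\,\zeta+\lb)&<0\quad\text{for }a\in[c,13c],\ \lb\in\Lambda\,.\label{eq:d}
\end{align}

{\em Step 4: finitely many paths.} The inequalities \eqref{eq:a} and \eqref{eq:b}--\eqref{eq:d} are
strict, and their parameters vary in compact sets. So they persist when we replace $w$ and $\zeta$ by
continuous maps close enough to them in $L^1(m)$, still with $|w|\le2\delta$, $w=0$ on $W_0$ and
$|\zeta|\le1$. After this replacement, they also hold for all the measures in a neighborhood of $m$
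in $E$. Since $E$ is compact and totally disconnected, it has a partition into nonempty compact sets
$E_1,\dots,E_k$ such that a single pair $(w_j,\zeta_j)$ of continuous maps works for all $m\in E_j$.

Let $P_j\colon[0,1]\to C(\W)$ be the piecewise affine path whose values at $0$, $1/3$, $2/3$ and $1$ are
\[
 0\,,\qquad13c\,\zeta_j\,,\qquad w_j+13c\,\zeta_j\,,\qquad w_j+c\,\zeta_j\,.
\]
Its Lipschitz constant is at most $6\delta$. We call
$Z:=(\{0\}\times\Lambda)\cup(\{12c\}\times(\Lambda\setminus K_\ep))$. Then
$G^r(m,P_j(s)+\lb)<0$ for $m\in E_j$, $s\in[0,1]$ and $(r,\lb)\in Z$. With the help of
\eqref{eq:mono}, this follows from \eqref{eq:contr} on the first piece of the path, from \eqref{eq:c}
on the second one, and from \eqref{eq:d} and \eqref{eq:b} on the third one.

By compactness, there are $\eta\in(0,1)$ and pairwise disjoint open neighborhoods $U_j$ of $E_j$ in
$\mP$ such that
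\begin{equation}\label{eq:neg}
 G^r(\mu,P_j(s)+\lb)\le-\eta\quad\text{for }\mu\in U_j,\ s\in[0,1],\ (r,\lb)\in Z\,.
\end{equation}
For $s=0$, this holds for every $\mu\in\mP$, by \eqref{eq:contr}. In addition, \eqref{eq:a} and
\eqref{eq:mono} give
\begin{equation}\label{eq:pos}
 \min_{m\in E_j}G^c(m,P_j(1)+\phi(m))>\theta_1T\,.
\end{equation}

{\em Step 5: gluing.} We apply Lemma \ref{le:slow}, choosing first $\xi$ and then $\xi'$ small enough
for the estimates below. We define
\[
 P^\w:=\sum_{j=1}^kP_j(\chi_j(\w))\in C(\W)\,,\qquad\tilde p(\w):=p(\w)+P^\w(\w)\,.
\]
At most one term of the sum is nonzero. So $\tilde p$ is continuous,
$\|\tilde p-p\|\le2\delta+13c\le3\delta$, and $|\tilde p-p|\le13c$ on $W_0$.

On the segment $\w{\cdot}[0,n+T]$, the maps $\tilde p$ and $p+P^\w$ differ by at most
$6\delta k\xi'(n+T)$. So, for small $\xi'$, \eqref{eq:lip} gives
\[
 \frac1n\int_0^nL_T^r(\ws,\tilde p+\lb)\,ds\le G^r(\mu_{n,\w},P^\w+\lb)+\frac\eta2
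 \quad\text{for }\w\in\W,\ (r,\lb)\in Z\,.
\]
The first term on the right is always at most $MT$. By \eqref{eq:neg}, it is at most $-\eta$ unless
$\chi_j(\w)>0$ and $\mu_{n,\w}\notin U_j$ for some $j$. We integrate with respect to any
$\mu\in\minv$ and use Lemma \ref{le:slow}(iv). For small $\xi$, we obtain
\begin{equation}\label{eq:all}
 \int_\W L_T^r(\w,\tilde p+\lb)\,d\mu\le-\frac\eta2+2k\xi\,(MT+1)<0\quad\text{for }(r,\lb)\in Z\,.
\end{equation}
Now we combine \eqref{eq:all} with Proposition \ref{pr:gamma}(ii) and \eqref{eq:out}. The case $r=0$
shows that $\mB(\tilde p)$ is empty. If $\|\hat p-\tilde p\|\le6\tilde\delta=12c$, then
$\|\hat p\|\le10\delta_0$, and the case $r=12c$ and \eqref{eq:mono} show that $\mB(\hat p)\subseteq K_\ep$.

It remains to check the second condition on a good pair. For $m\in E_j$, parts (i) and (iii) of Lemma
\ref{le:slow} give $\|\tilde p-p-P_j(1)\|_{L^1(m)}\le12\delta\xi$. So, for small $\xi$, \eqref{eq:pos} yields
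\[
 \int_\W L_T^c(\w,\tilde p+\phi(m))\,dm>\theta_1T\quad\text{for all }m\in E\,.
\]
By (C), every forcing $\tilde p_\w+\phi(m)+u$ with $|u|\le c$ is $(c,S)$-controllable. On each
interval $[iT,(i+1)T]$, we take a control and a solution which almost attain
$L^c_T(\w{\cdot}(iT),\tilde p+\phi(m))$. By Lemma \ref{le:control}(i), an additional control of size
$c$ takes the endpoint of the previous solution onto this one within time $S$. Hence, for every $l\ge1$,
\[
 L^{2c}_{lT}(\w,\tilde p+\phi(m))\ge\sum_{i=0}^{l-1}L^c_T(\w{\cdot}(iT),\tilde p+\phi(m))-2MSl\,.
\]
Integrating and letting $l\to\infty$, we get
$\Gamma^{\tilde\delta}(m,\tilde p+\phi(m))\ge\theta_1-2MS/T>\theta$ for all $m\in E$.
\end{proof}

\subsection{The realization theorem and the classification}\label{sub:44}
We can now pass to the limit.

\begin{teor}\label{th:real}
Let $\W$ be minimal and aperiodic, let $E\subseteq\merg$ be nonempty, compact and totally
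disconnected, let $\phi\colon E\to\R$ be continuous, and let $\theta\in(0,1)$. There exists
$p\in C(\W)$ such that the family \eqref{eq:well} satisfies:
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $\mI(p)$ is empty and $\mB(p)=\phi(E)$;
\item[\rm(ii)] $\gamma_p(m,\phi(m))\ge\theta$ and $\mB_m=\{\phi(m)\}$ for every $m\in E$;
\item[\rm(iii)] for every $m\in E$ and $m$-a.e.~$\w$, the equation has more than one bounded
solution if and only if $\lb=\phi(m)$, and this value is the unique discontinuity of
$\lb\mapsto\muk_\lb(\w)$.
\end{itemize}
\end{teor}
\begin{proof}
Starting from $(p_0,\delta_0)$, we obtain $(p_n,\delta_n)$ by applying Proposition \ref{pr:step} to
$(p_{n-1},\delta_{n-1})$ with $\ep=1/n$. This is possible because
$\|p_n\|\le\|p_0\|+3\sum_{i<n}\delta_i\le7\delta_0$. The sequence converges uniformly to a map $p$
with $\|p-p_n\|\le6\delta_n$. Hence $\mB(p)\subseteq\bigcap_nK_{1/n}=\phi(E)$.

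If $\lb\in\mI(p)$, then (F2) gives $\lb\in\mI(p_n)\subseteq\mB(p_n)$ for large $n$, which is
impossible. So $\mI(p)$ is empty. For $m\in E$ and $t>0$, \eqref{eq:mono} gives
\[
 \frac1t\int_\W L_t^{7\delta_n}(\w,p+\phi(m))\,dm\ge\Gamma^{\delta_n}(m,p_n+\phi(m))>\theta\,.
\]
We let $n\to\infty$ and then take the infimum in $t$, to get $\gamma_p(m,\phi(m))\ge\theta$. Together
with Theorem \ref{th:min}, this proves (i) and (ii). Assertion (iii) follows from Proposition
\ref{pr:gamma}(iii) and Theorem \ref{th:proc}.
\end{proof}

Since $f'\le1$, no exponent of \eqref{eq:well} exceeds $1$, so the exponents in (ii) are as close as
desired to the largest possible value. We say that $K\subset\R$ is {\em realizable over} $\W$ if
$K=\mB$ for some family \eqref{eq:fam} in case (N) of Theorem \ref{th:min}.

\begin{coro}\label{co:class}
Let $\W$ be minimal and aperiodic.
\begin{itemize}[leftmargin=22pt]
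\item[\rm(i)] If $\merg$ has $n<\infty$ elements, the realizable sets are exactly those with at most
$n$ points.
\item[\rm(ii)] If $\merg$ is uncountable, the realizable sets are exactly the compact subsets of $\R$.
\item[\rm(iii)] If $\merg$ is countably infinite, every continuous image in $\R$ of a compact subset of
$\merg$ is realizable, and every realizable set is a compact continuous image of a relatively closed
subset of $\merg$. The two conditions coincide if $\merg$ is closed in $\minv$.
\end{itemize}
Each set asserted here to be realizable is realized by a family \eqref{eq:well}.
\end{coro}
\begin{proof}
The necessary conditions come from Theorem \ref{th:min}, and Lemma \ref{le:p0} realizes the empty set.
Finite and countable compact sets are totally disconnected, so Theorem \ref{th:real} completes the
proof of (i) and (iii). The set $\merg$ is a $G_\delta$ subset of $\minv$. If it is uncountable, it
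contains a Cantor set, and every nonempty compact subset of $\R$ is a continuous image of a Cantor
set: see \cite[Corollary 6.5 and Theorem 4.18]{kech}. So Theorem \ref{th:real} also gives (ii).
\end{proof}

\begin{nota}
Every metrizable Choquet simplex is the set of invariant measures of a minimal homeomorphism of a
Cantor set \cite{down}, and hence of its suspension flow. So all the cases of Corollary
\ref{co:class} occur. For instance, $\merg$ can be an infinite convergent sequence together with its
limit. The realizable sets are then the compact sets with at most one accumulation point, so
cardinality alone does not decide the countably infinite case.
\end{nota}

\begin{nota}
The results can be read in terms of a single equation: {\em for every compact set $K\subset\R$ there
is a recurrent map $q$ such that $x'=x-x^3+q(t)+\lb$ has a bounded hyperbolic solution if and only if
$\lb\notin K$.} We take $q=p_\w$, with $p$ given by Corollary \ref{co:class}(ii). For $\lb\notin K$,
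the attractor provides the solution. Conversely, the orbit closure of a bounded hyperbolic solution
contains a minimal set whose Lyapunov exponents are all negative or all positive. Such a set is a
hyperbolic copy of the base \cite[Theorem 2.1]{dno5}, and so $\lb\notin K$ by Theorem \ref{th:min}.
\end{nota}

\begin{nota}
Theorem \ref{th:real} also applies to a minimal linear flow on a torus of dimension at least $2$, with
$E$ reduced to Lebesgue measure. It gives a continuous quasiperiodic forcing for which the attractor is
a hyperbolic copy of the base for all $\lb$ but one. At that value, the attractor has a positive
Lyapunov exponent and almost all its fibers are nondegenerate. Related nonsmooth bifurcations of
quasiperiodically forced maps are constructed by different methods in \cite{jager2}.
\end{nota}

\begin{thebibliography}{99}
\bibitem{bochi} J. Bochi, Genericity of zero Lyapunov exponents, {\em Ergodic Theory Dynam. Systems}
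{\bf 22} (2002), 1667--1696.
\bibitem{down} T. Downarowicz, The Choquet simplex of invariant measures for minimal flows,
{\em Israel J. Math.} {\bf 74} (1991), 241--256.
\bibitem{dno1} J. Due\~nas, C. N\'u\~nez, R. Obaya, Bifurcation theory of attractors and minimal sets
in d-concave nonautonomous scalar ordinary differential equations, {\em J. Differential Equations}
{\bf 361} (2023), 138--182.
\bibitem{dno4} J. Due\~nas, C. N\'u\~nez, R. Obaya, Critical transitions for asymptotically concave or
d-concave nonautonomous differential equations with applications in ecology, {\em J. Nonlinear Sci.}
{\bf 34} (2024), 105.
\bibitem{dno5} J. Due\~nas, C. N\'u\~nez, R. Obaya, Saddle-node bifurcations for concave in measure and
d-concave in measure skewproduct flows with applications to population dynamics and circuits,
arXiv:2407.15515 (2024).
\bibitem{dno6} J. Due\~nas, C. N\'u\~nez, R. Obaya, Loss-of-hyperbolicity and jump bifurcations in
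scalar nonautonomous d-concave ODEs, arXiv:2607.07212 (2026).
\bibitem{jager} T. J\"ager, Quasiperiodically forced interval maps with negative Schwarzian derivative,
{\em Nonlinearity} {\bf 16} (2003), 1239--1255.
\bibitem{jager2} T. J\"ager, The creation of strange non-chaotic attractors in non-smooth saddle-node
bifurcations, {\em Mem. Amer. Math. Soc.} {\bf 201} (2009), no.~945.
\bibitem{kech} A.S. Kechris, {\em Classical Descriptive Set Theory}, Springer, New York, 1995.
\bibitem{lind} D.A. Lind, Locally compact measure preserving flows, {\em Adv. Math.} {\bf 15} (1975),
175--193.
\bibitem{mill} V.M. Million\v{s}\v{c}ikov, Proof of the existence of irregular systems of linear
differential equations with almost periodic coefficients, {\em Differ. Uravn.} {\bf 4} (1968), 391--396.
\bibitem{stst} R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems,
{\em Nonlinearity} {\bf 13} (2000), 113--143.
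\end{thebibliography}
\end{document}
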